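\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Root Barriers for Right Processes:\\ A Free Boundary without Duality and Sharp Conditions for Existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
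We construct Root's solution of the Skorokhod embedding problem for an arbitrary Borel right process and identify its barrier as the free boundary of an obstacle problem for measures. We assume neither duality, nor absolute continuity of the semigroup, nor transience. We require only that the target is admissible, meaning that some randomised stopping time with $\sigma$-finite occupation measure embeds it. We then determine when Root's solution is the hitting time of a barrier. This is so for all admissible targets if and only if the initial law charges no semipolar set. It is so for all admissible targets that charge no semipolar set if and only if the law of the process at each positive time charges no semipolar set. The second statement is the sharp form of a theorem of Gassiat, Oberhauser and Zou. Applications include planar Brownian motion, L\'evy processes with singular marginals, and barriers for additive functionals.
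\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\ge0}$ be a Markov process with state space $E$, and let $\mu,\nu$ be measures on $E$. The Skorokhod embedding problem asks for a stopping time $T$ such that
\begin{equation}\tag{SEP}
X_0\sim\mu\quad\text{and}\quad X_T\sim\nu .
\end{equation}
For linear Brownian motion, Root \cite{Root} solved it by the first time at which $(t,X_t)$ enters a \emph{barrier}, a set whose sections grow with $t$. Such a time needs no external randomness, and Rost \cite{Rost76} showed that it minimises $\E F(T)$ for convex increasing $F$. For one-dimensional diffusions the barrier is the free boundary of an obstacle problem \cite{CW,GOdR}; see \cite{Wang} for general initial and target laws.

For transient Markov processes, Rost \cite{Rost71,Rost76} constructed an optimal solution. It lies between the hitting times of two barriers but may be randomised. Chacon \cite{Chacon} and Falkner \cite{Falk81,Falk83} gave conditions under which randomisation can be avoided. Falkner and Fitzsimmons \cite{FF} characterised the laws attained by non-randomised stopping times of a transient right process whose semipolar sets are polar. Optimal transport yields barrier solutions under regularity or compactness assumptions \cite{BCH,GKP}, and these have been studied further for transient stable processes \cite{CKKN}.

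The result closest to ours is the main theorem of Gassiat, Oberhauser and Zou \cite{GOZ}. It gives a Root barrier, and a free boundary formula for it, when $\mu$ and $\nu$ are in balayage order and four further assumptions hold:
\begin{enumerate}[(i)]
\item $X$ is a standard process in duality with another standard process;
\item both semigroups are absolutely continuous with respect to the duality measure;
\item the potentials of $\mu$ and $\nu$ are $\sigma$-finite (transience);
\item $\nu$ charges no semipolar set.
\end{enumerate}
The recurrent case is left open in \cite{GOZ}.

\paragraph{Contribution.}
Theorem~\ref{thm:main} gives the optimal solution and a pointwise formula for its barrier for every Borel right process. Assumptions (i), (ii) and (iv) are dropped. Assumption (iii) and the balayage order are replaced by the existence of one randomised solution with $\sigma$-finite occupation measure. When $\nu$ is a probability measure, this is necessary for a barrier solution to exist.

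We then give necessary and sufficient conditions for the optimal solution to be the hitting time of a barrier. By Theorem~\ref{thm:clock}, this holds for all targets satisfying (iv) exactly when the law of $X_t$ charges no semipolar set for any $t>0$. Equivalently, the time $t$ cannot be read off from the position $X_t$. By Theorem~\ref{thm:initial}, it holds for all targets exactly when $\mu$ charges no semipolar set. In the setting of \cite{FF}, it follows that every law attained by a non-randomised stopping time is attained by a barrier.

The proofs use only basic facts about right processes. The ideas taken from earlier work are credited where they occur.

\paragraph{Outline.}
Section~\ref{sec:notation} fixes notation. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:general} treats additive functionals.

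\section{Notations and assumptions}\label{sec:notation}

Throughout, $X$ is a Borel right process \cite{Sharpe} on a Borel subset $E$ of a compact metric space. This class contains the standard processes of \cite{GOZ}. We write $\Delta$ for the cemetery, $\zeta$ for the lifetime and $\theta_t$ for the shifts, and we put $X_\infty=\Delta$. Functions vanish at $\Delta$ unless stated otherwise. The semigroup is $(P_t)$, and
\[
U_h=\int_0^hP_s\dd s,\qquad U^\alpha=\int_0^\infty e^{-\alpha s}P_s\dd s,\qquad U=U^0 .
\]
We fix a probability measure $\mu$ on $E$ and write $\P=\P^\mu$, $\E=\E^\mu$. The target $\nu$ is a finite measure.

All measures are non-negative. For $\sigma$-finite $\phi$, we write $(\phi-\phi')^+$ for the least measure $\psi$ with $\phi\le\phi'+\psi$. If two finite measures satisfy $\nu'U_h\le\nu U_h$ along a sequence $h\downarrow0$, then $\nu'\le\nu$, as one sees by dividing by $h$ and testing against bounded continuous functions.

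\paragraph{Potential theory.}
For a nearly Borel set $A$ let $T_A=\inf\{t>0:X_t\in A\}$ and $D_A=\inf\{t\ge0:X_t\in A\}$, and let $A^r=\{x:\P^x(T_A=0)=1\}$. The set $A$ is \emph{thin} if $A^r=\emptyset$, and \emph{polar} if $T_A=\infty$ a.s.\ from every starting point. A set is \emph{semipolar} if it is covered by countably many thin sets. \emph{Hunt's hypothesis} states that semipolar sets are polar. We use the following facts \cite{BG,Sharpe}. They also apply to the space-time process $(a+t,X_t)_{t\ge0}$, which is again a Borel right process.
\begin{enumerate}[(F1)]
\item An $\alpha$-excessive function $g$ is nearly Borel, and $t\mapsto g(X_t)$ is a.s.\ right-continuous.
\item The set $A\setminus A^r$ is semipolar. The set $A\cup A^r$ is nearly Borel, has a.s.\ the same entrance time as $A$, and contains $X_{D_A}$ a.s.\ on $\{D_A<\zeta\}$.
\item A semipolar set is a.s.\ visited at only countably many times.
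\end{enumerate}
For bounded Borel $b\ge0$ and $\alpha>0$ we also use the classical Feynman--Kac functions
\begin{equation}\label{eq:FK}
G^{\alpha,b}(x):=\E^x\int_0^\infty\alpha e^{-\alpha u}\Big(1-e^{-\int_0^ub(X_s)\dd s}\Big)\dd u
=U^\alpha\big(b\,(1-G^{\alpha,b})\big)(x).
\end{equation}
The identity follows from $1-e^{-\int_0^ub}=\int_0^ub(X_s)e^{-\int_s^ub}\dd s$ and the Markov property. These functions take values in $[0,1]$ and are non-increasing in $\alpha$.

\paragraph{Stopping times.}
A \emph{randomised} stopping time is a stopping time for the usual augmentation of the filtration generated by $X$ and by auxiliary variables, independent of $X$ and known at time $0$. It is \emph{non-randomised} if no auxiliary variables are used. In the embedding problem every stopping time is replaced by its minimum with $\zeta$. We call $S$ a \emph{solution} of (SEP) if $\mu P_S:=\P(X_S\in\cdot\,,S<\zeta)$ equals $\nu$. Put
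\[
\Phi^S_t(f)=\E\int_0^{t\wedge S}f(X_u)\dd u,\qquad
\phi^S_t(f)=\E\int_{t\wedge S}^{S}f(X_u)\dd u .
\]
We call $\phi^S:=\phi^S_0$ the \emph{occupation measure} of $S$. By the strong Markov property,
\begin{gather}
\phi^S+\mu P_SU_h=\mu U_h+\phi^SP_h,\label{eq:balance}\\
\Phi^S_{t+h}\le\mu U_h+\Phi^S_tP_h,\qquad \phi^S_tP_h\le\phi^S_{t+h}+\mu P_SU_h.\label{eq:subsuper}
\end{gather}
Indeed, both sides of \eqref{eq:balance} give $f$ the integral $\E\int_0^{S+h}f(X_u)\dd u$, and \eqref{eq:subsuper} follows by comparing intervals of integration in the same way. So the occupation measure of any solution satisfies the \emph{Poisson equation}
\begin{equation}\label{eq:poisson}
\phi+\nu U_h=\mu U_h+\phi P_h\qquad\text{for all }h>0 .
\end{equation}
For the link between Poisson equations and embeddings in L\'evy processes, see \cite{DGPR}.

\begin{assumption}\label{ass}
The measure $\nu$ is \emph{admissible}: (SEP) has a randomised solution whose occupation measure is $\sigma$-finite.
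\end{assumption}

Proposition~\ref{prop:adm} gives analytic criteria for this assumption.

\section{A free boundary characterisation}\label{sec:results}

\begin{definition}
A \emph{Root barrier} is a set $R\subset[0,\infty)\times E$, nearly Borel for the space-time process, such that $(t,x)\in R$ and $s>t$ imply $(s,x)\in R$. Its \emph{barrier time} is $\inf\{t\ge0:(t,X_t)\in R\}\wedge\zeta$.

A \emph{barrier function} is a Borel map $r:E\to[0,\infty]$, with $r(\Delta)=\infty$. We put
\[
T_r^+=\inf\{t>0:r(X_t)\le t\},\qquad T_r^-=\inf\{t>0:r(X_t)<t\}.
\]
A randomised stopping time $T$ is \emph{of Root type} for $r$ if, almost surely,
\begin{equation}\label{eq:type}
r(X_u)\ge u\ \text{ for all }u<T,\qquad\text{and}\qquad r(X_T)\le T\ \text{ on }\{T<\zeta\}.
\end{equation}
\end{definition}

Removing the section $t=0$ from a barrier leaves a barrier, so hitting times such as $T^\pm_r\wedge\zeta$ are barrier times. A time of Root type satisfies $T\le T_r^-$, and $T\ge T_r^+\wedge\zeta$ on $\{T>0\}$. It can therefore use randomisation only on the graph of $r$. Every barrier time is of Root type, by Lemma~\ref{lem:type}.

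\begin{definition}
A solution $T$ of (SEP) is \emph{optimal} if $\phi^T_t\le\phi^S_t$ for every randomised solution $S$ and every $t\ge0$.
\end{definition}

This is Rost's minimal residual expectation property. It implies that $T$ minimises $\E F(S)$ for every convex non-decreasing $F\ge0$.

In \cite{GOZ} the dual process provides densities that are defined everywhere, and hence a contact set. We use instead a notion of zero set that ignores times of Lebesgue measure zero.

\begin{definition}
For a Borel set $B$ let $\pi_B=\inf\{t:\int_0^t\ind_B(X_u)\dd u>0\}$. The \emph{fine zero set} of a Borel function $w\ge0$ is the Borel set
\[
Z(w)=\big\{x\in E:\ \P^x(\pi_{\{w\le\eps\}}=0)=1\text{ for all }\eps>0\big\}.
\]
\end{definition}

Thus $x\in Z(w)$ means that the essential lower limit of $w(X_u)$ as $u\downarrow0$ is zero $\P^x$-a.s. For continuous $w$ it means that $w(x)=0$.

\begin{theorem}\label{thm:main}
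Let $X$ be a Borel right process and let $\nu$ be admissible. Then \eqref{eq:poisson} has a least solution $\phi$, which is $\sigma$-finite. Among all families of measures $(\psi_t)_{t\ge0}$ with
\begin{equation}\label{eq:obstacle}
\psi_0\ge\phi,\qquad \psi_{t+h}+\nu U_h\ge\psi_tP_h\quad(t\ge0,\ h>0)
\end{equation}
there is a least one, $(\phi_t)_{t\ge0}$. Each $\phi_t$ has a Borel density $w_t$ with respect to $m:=(\mu+\nu)U^1$. For any choice of these densities, put
\begin{equation}\label{eq:r}
r(x)=\inf\{q\in\Q,\ q>0:\ x\in Z(w_q)\}.
\end{equation}
\begin{enumerate}
\item Optimal solutions exist. A solution $T$ is optimal if and only if $\phi^T_t=\phi_t$ for all $t\ge0$.
\item Every optimal solution is of Root type for the function $r$ in \eqref{eq:r}.
\item Conversely, a solution that has occupation measure $\phi$ and is of Root type for some barrier function is optimal.
\item The dynamic programming scheme
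\begin{equation}\label{eq:DP}
\phi^h_0=\phi,\qquad\phi^h_{k+1}=(\phi^h_kP_h-\nu U_h)^+
\end{equation}
converges: $\phi_t-\phi^h_{\lfloor t/h\rfloor}\to0$ in total variation as $h=2^{-n}\to0$.
\end{enumerate}
\end{theorem}

Formally, with $\mathcal L$ the generator, $\phi_t$ solves the obstacle problem $\min[\partial_t\phi_t-\phi_t\mathcal L+\nu,\ \phi_t]=0$, and the barrier $\{t\ge r(x)\}$ is its contact set.

The next two theorems say when the barrier alone determines the stopping time.

\begin{definition}
A \emph{clock} for $(X,\mu)$ is a Borel map $\rho:E\to[0,\infty]$, with $\rho(\Delta)=\infty$, such that $\int_0^\infty\P(\rho(X_t)=t)\dd t>0$.
\end{definition}

\begin{theorem}\label{thm:clock}
For a Borel right process $X$ and an initial law $\mu$, the following are equivalent.
\begin{enumerate}[(a)]
\item For every $t>0$, the measure $\mu P_t$ charges no semipolar set.
\item There is no clock for $(X,\mu)$.
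\item For every admissible $\nu$ that charges no semipolar set, some barrier time is an optimal solution.
\end{enumerate}
Suppose that these hold. Let $\nu$ be any admissible measure, let $r$ be given by \eqref{eq:r}, and let $T$ be an optimal solution. Then $T=T_r^+\wedge\zeta=T_r^-\wedge\zeta$ a.s.\ on $\{T>0\}$. Moreover:
\begin{enumerate}
\item If $\mu\wedge\nu$ charges no semipolar set, then $T=T^+_r\wedge\zeta$ a.s. In particular the optimal solution is unique.
\item In general, $\nu_0:=\P(X_0\in\cdot\,,T=0)$ is the weak limit of $\mu-(\phi-\phi_t)/t$ as $t\downarrow0$. An optimal barrier time exists if and only if $\nu_0$ and $\mu-\nu_0$ are mutually singular.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:initial}
For a Borel right process $X$ and an initial law $\mu$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\mu$ charges no semipolar set.
\item For every admissible $\nu$, the time $T_r^+\wedge\zeta$, with $r$ given by \eqref{eq:r}, is the unique optimal solution.
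\item For every admissible $\nu$, there is a non-randomised optimal solution.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:hunt}
Suppose that $X$ satisfies Hunt's hypothesis and that $\nu$ is admissible. The following are equivalent.
\begin{enumerate}[(a)]
\item (SEP) has a non-randomised solution.
\item There is a Borel set $C$ such that
\begin{equation}\label{eq:falkner}
\nu(N)=\mu(N\cap C)\qquad\text{for all polar Borel sets }N.
\end{equation}
\item Some barrier time is an optimal solution.
\end{enumerate}
\end{corollary}

Condition \eqref{eq:falkner} is due to Falkner \cite{Falk83}. For transient processes, the equivalence of (a) and (b) is the theorem of Falkner and Fitzsimmons \cite{FF}. Under assumptions (i)--(iii), the passage to a barrier is noted in \cite{GOZ}.

\begin{proposition}\label{prop:adm}
\begin{enumerate}
\item If $\mu U$ is $\sigma$-finite, then $\nu$ is admissible if and only if $\nu U\le\mu U$. In that case every solution has occupation measure $\mu U-\nu U$.
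\item Suppose that $\int_0^\infty f(X_u)\dd u=\infty$ $\P$-a.s.\ for every strictly positive Borel function $f$. Then a probability measure $\nu$ is admissible if and only if \eqref{eq:poisson} has a $\sigma$-finite solution.
\item A probability measure that is embedded by a barrier time is admissible.
\end{enumerate}
\end{proposition}

Item 1 is Rost's theorem \cite{Rost71}. We obtain it again along the way.

\begin{remark}[The transient case]
Suppose that $\mu U$ is $\sigma$-finite. Then every barrier time that solves (SEP) is optimal. So the word ``optimal'' may be deleted from Theorem~\ref{thm:clock}(c), and the proof shows that it may also be deleted from Theorem~\ref{thm:initial}(c). Moreover $\phi_t+\nu U=\mu P_{t\wedge T}U$ is the measure whose density is called $f^{\mu,\nu}(t,\cdot)$ in \cite{GOZ}. Assumption (ii) excludes clocks (Section~\ref{sec:ac}). By uniqueness, under (i)--(iv) our barrier and that of \cite{GOZ} define the same stopping time.
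\end{remark}

\begin{remark}[Scope]
If there is a clock, particular targets may still have barrier solutions. For these we prove the description in Theorem~\ref{thm:main}, but give no further criterion. The necessity of Assumption~\ref{ass} is claimed only when $\nu$ is a probability measure.
\end{remark}

\section{Proofs}\label{sec:proofs}

We first construct an optimal solution and then locate its barrier. After that we remove the randomisation, and finally we show that the conditions for doing so are necessary.

\subsection{Existence}

We regard $\phi$ as a budget of occupation time and spend it as early as possible. This is a form of the filling scheme used by Rost \cite{Rost71,Rost76}, and the passage to the limit follows Baxter and Chacon \cite{BC}. For a related realisation of a flow of surviving mass by Markovian killing, see \cite{Sokolov}.

\begin{lemma}\label{lem:scheme}
Let $\phi$ be any $\sigma$-finite solution of \eqref{eq:poisson}. There is a randomised stopping time $T$ with $\phi^T\le\phi$ and the following properties.
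\begin{enumerate}[(i)]
\item The family $\phi_t:=\phi-\Phi^T_t$ is the least one satisfying \eqref{eq:obstacle}, and the scheme \eqref{eq:DP} converges to it as in Theorem~\ref{thm:main}.
\item If $S$ is a randomised stopping time with $\phi^S\le\phi$, then $\Phi^S_t\le\Phi^T_t$ for all $t$.
\item We have $\mu P_T\le\nu$, and $\psi:=\phi-\phi^T$ satisfies $\psi\le\psi P_h$ for all $h>0$. If $\psi=0$, then $\mu P_T=\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The measure $\phi P_h\le\phi+\nu U_h$ is $\sigma$-finite, which justifies the subtractions below.

\emph{Step 1: the scheme.} By \eqref{eq:poisson}, the measures $\Phi^h_k=\phi-\phi^h_k$ satisfy
\[
\Phi^h_0=0,\qquad\Phi^h_{k+1}=\phi\wedge(\mu U_h+\Phi^h_kP_h).
\]
Induction gives $\Phi^h_k\le\mu U_{kh}$ and $\Phi^{h/2}_{2k}\le\Phi^h_k$. For finite measures $\beta,\gamma$ we have $0\le\phi\wedge(\beta+\gamma)-\phi\wedge\beta\le\gamma$. Hence the increments $e_k=\Phi^h_{k+1}-\Phi^h_k$ satisfy
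\[
0\le e_0\le\mu U_h,\qquad0\le e_{k+1}\le e_kP_h .
\]
Choose $[0,1]$-valued Borel densities $p_0=\mathrm de_0/\mathrm d(\mu U_h)$ and $p_{k+1}=\mathrm de_{k+1}/\mathrm d(e_kP_h)$. Define
\[
M^h_{u+kh}=\prod_{j=0}^kp_j(X_{u+jh}),\qquad0\le u<h,\quad k\ge0 .
\]
This process is progressive and satisfies $M^h_{t+h}\le M^h_t$. By the Markov property and induction on $k$,
\begin{equation}\label{eq:Mh}
\E\int_{kh}^{(k+1)h}M^h_tf(X_t)\dd t=e_k(f).
\end{equation}

\emph{Step 2: the limit.} Along a subsequence of $h=2^{-n}$, the processes $M^h$ converge weakly in $L^2(e^{-t}\mathrm dt\otimes\P)$ to a progressive process $M$ with values in $[0,1]$. For each dyadic $s>0$, the inequality $M_{t+s}\le M_t$ a.e.\ defines a closed convex set, so it passes to the limit. Hence the averages $\eps^{-1}\int_t^{t+\eps}M_u\dd u$ are a.s.\ non-increasing in $t$. Letting $\eps\downarrow0$ gives an adapted, right-continuous, non-increasing version of $M$.

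Let $V$ be an independent uniform variable on $(0,1)$, and put $T=\inf\{t:M_t\le V\}\wedge\zeta$. For dyadic $t$, \eqref{eq:Mh} and the monotonicity in $h$ give
\[
\Phi^h_{t/h}\downarrow\Phi^T_t\qquad\text{as }h=2^{-n}\to0 .
\]
In particular $\phi^T\le\phi$. The convergence is monotone, so it holds in total variation. It extends to all $t$, because $e_k(E)\le h$ and $t\mapsto\Phi^T_t$ is $1$-Lipschitz in total variation.

\emph{Step 3: comparison.} Call a family of measures $(\Psi_t)$ a \emph{subsolution} if
\[
\Psi_0=0,\qquad\Psi_t\le\phi,\qquad\Psi_{t+h}\le\mu U_h+\Psi_tP_h\quad(t\ge0,\ h>0).
\]
For a subsolution, induction gives $\Psi_{kh}\le\Phi^h_k$. So $\Psi_t\le\Phi^T_t$ for dyadic $t$. For general $t$, a dyadic $s<t$ and $0\le f\le1$, we get
\[
\Psi_t(f)\le\mu U_{t-s}f+\Phi^T_sP_{t-s}f\le\Phi^T_t(f)+2(t-s).
\]
Thus $\Psi_t\le\Phi^T_t$ for all $t$. Together with \eqref{eq:subsuper}, this proves (ii).

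By \eqref{eq:subsuper} and \eqref{eq:poisson}, the family $\phi_t=\phi-\Phi_t^T$ satisfies \eqref{eq:obstacle}. Let $(\psi_t)$ be any family satisfying \eqref{eq:obstacle}, and put $\Psi_t=(\phi-\psi_t)^+$. Then
\[
\phi+\nu U_h=\mu U_h+\phi P_h\le\mu U_h+\psi_tP_h+\Psi_tP_h\le\psi_{t+h}+\nu U_h+\mu U_h+\Psi_tP_h .
\]
Cancelling $\nu U_h$ shows that $\Psi$ is a subsolution. Hence $\psi_t\ge\phi_t$, which proves (i).

\emph{Step 4.} The scheme satisfies $\phi^h_{k+1}\le\phi^h_kP_h$. In the limit, $\phi_{t+s}\le\phi_tP_s$ for dyadic $t$ and $s$. Letting $t\to\infty$ gives $\psi\le\psi P_s$ for dyadic $s$. Subtracting \eqref{eq:balance} for $T$ from \eqref{eq:poisson} gives
\[
\psi+\nu U_h=\psi P_h+\mu P_TU_h\qquad(h>0).
\]
So $\mu P_TU_s\le\nu U_s$ for dyadic $s$, and hence $\mu P_T\le\nu$. The same identity now gives the other claims in (iii).
\end{proof}

\begin{lemma}\label{lem:least}
If $\nu$ is admissible, then \eqref{eq:poisson} has a least solution, and this solution is $\sigma$-finite.
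\end{lemma}

\begin{proof}
Let $S$ be a solution with $\phi^S$ $\sigma$-finite. Let $\psi$ be the supremum of all measures $\psi'\le\phi^S$ such that $\psi'\le\psi'P_h$ for all $h$. Then $\psi\le\phi^S$ and $\psi\le\psi P_h$. We claim that $\psi=\psi P_h$.

Choose a bounded Borel function $b>0$ with $\phi^S(b)<\infty$. By \eqref{eq:FK}, the function $G_\alpha:=G^{\alpha,b}$ equals $U^\alpha b_\alpha$ for some $0\le b_\alpha\le b$. Fubini's theorem and the strong Markov property give
\begin{align*}
\alpha\,\phi^S(G_\alpha)&=\E\int_0^\infty e^{-\alpha u}\big(e^{\alpha(u\wedge S)}-1\big)b_\alpha(X_u)\dd u\\
&=\E\int_0^S(1-e^{-\alpha u})\,b_\alpha(X_u)\dd u+\E\big[(1-e^{-\alpha S})\,G_\alpha(X_S);\,S<\zeta\big].
\end{align*}
This is finite, and it tends to $0$ as $\alpha\downarrow0$ by dominated convergence. For $\alpha\le1$ we have $G_1\le G_\alpha$ and $P_hG_\alpha\le e^{\alpha h}G_\alpha$. Therefore
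\[
(\psi P_h-\psi)(G_1)\le(\psi P_h-\psi)(G_\alpha)\le(e^{\alpha h}-1)\,\phi^S(G_\alpha)\longrightarrow0 .
\]
Since $G_1>0$ on $E$, the claim follows. So $\phi:=\phi^S-\psi$ solves \eqref{eq:poisson}.

Let $\phi'$ be any solution, not necessarily $\sigma$-finite, and put $\psi'=(\phi^S-\phi')^+$. Then
\[
\phi^S+\nu U_h\le\mu U_h+\phi'P_h+\psi'P_h=\phi'+\nu U_h+\psi'P_h .
\]
Hence $\psi'\le\psi'P_h$. It follows that $\psi'\le\psi$, that is, $\phi\le\phi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, items 1 and 4]
Apply Lemma~\ref{lem:scheme} to the least solution $\phi$. This gives $(\phi_t)$, a stopping time $T$, and item 4. For any solution $S$ we have $\phi^S\ge\phi$. By \eqref{eq:subsuper}, the family $(\phi^S_t)$ therefore satisfies \eqref{eq:obstacle}, so $\phi_t\le\phi^S_t$. Taking $S$ with $\phi^S$ $\sigma$-finite shows that $\phi_t\downarrow0$ as $t\to\infty$. Thus $\phi^T=\phi$, and consequently $\mu P_T=\nu$ and $\phi^T_t=\phi_t$. This proves item 1. Finally, $\phi_t\le\mu U\ll m$.
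\end{proof}

\subsection{Free boundary characterisation}

In the next two propositions $T$ is any optimal solution and $q>0$. Thus $\phi^T_q=\phi_q=w_q\,m$.

\begin{proposition}\label{prop:avoid}
Almost surely, $X_u\notin Z(w_q)$ for all $u\in[q,T)$.
\end{proposition}

\begin{proof}
Suppose not. The optional section theorem gives a stopping time $\sigma$ with $\P(\sigma<\infty)>0$ such that $q\le\sigma<T$ and $X_\sigma\in Z(w_q)$ on $\{\sigma<\infty\}$.

Fix $\eps>0$ and let $B=\{w_q\le\eps\}$. By \eqref{eq:FK}, the function $G_n:=G^{1,n\ind_B}$ equals $U^1f_n$, where $f_n\ge0$ vanishes off $B$. Hence
\[
\phi_q(f_n)\le\eps\,m(f_n)=\eps\,(\mu+\nu)(G_n)\le2\eps .
\]
By the strong Markov property at $\sigma$ and at $T$,
\begin{align*}
\E[G_n(X_\sigma);\sigma<\infty]
&=\E\Big[\int_\sigma^Te^{-(u-\sigma)}f_n(X_u)\dd u+e^{-(T-\sigma)}G_n(X_T);\ \sigma<\infty\Big]\\
&\le2\eps+\E[e^{-(T-\sigma)};\sigma<\infty].
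\end{align*}
As $n\to\infty$, $G_n(x)$ increases to $\E^xe^{-\pi_B}$, which equals $1$ on $Z(w_q)$. So $\E[1-e^{-(T-\sigma)};\sigma<\infty]\le2\eps$. Since $\eps$ is arbitrary, this contradicts $\sigma<T$.
\end{proof}

\begin{proposition}\label{prop:stop}
Almost surely on $\{T<q\wedge\zeta\}$, we have $X_T\in Z(w_q)$.
\end{proposition}

\begin{proof}
The idea is that a path stopped where some budget remains could have been allowed to run longer. Fix $\eps\in(0,1)$ and let $B=\{w_q\le\eps\}$. Take an independent event $H$ of probability $\eps e^{-q}$, and put
\[
S=(T+\ind_H\,\pi_B\circ\theta_T)\wedge q\wedge\zeta .
\]
Then $\phi^S=\Phi^S_q=\Phi^T_q+\gamma$, where
\[
\gamma(f)=\eps e^{-q}\,\E\Big[\int_T^{(T+\pi_B\circ\theta_T)\wedge q}f(X_u)\dd u;\ T<q\wedge\zeta\Big].
\]
We have $\gamma(B)=0$ and $\gamma\le\eps e^{-q}\nu U_q\le\eps m$. Since $w_q>\eps$ off $B$, it follows that $\gamma\le\phi_q$, and so $\phi^S\le\phi$. Lemma~\ref{lem:scheme}(ii) now gives $\Phi^S_q\le\phi-\phi_q=\Phi^T_q$, so $\gamma=0$.

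Hence $\pi_B\circ\theta_T=0$ a.s.\ on $\{T<q\wedge\zeta\}$. By the strong Markov property, $\P^{X_T}(\pi_B=0)=1$ a.s.\ on this event. Let $\eps\downarrow0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 2]
Apply both propositions to all rational $q>0$. If $r(X_u)<u$, then $X_u\in Z(w_q)$ for some rational $q<u$, so $u\ge T$. If $T<\zeta$, then $X_T\in Z(w_q)$ for all rational $q>T$, so $r(X_T)\le T$.
\end{proof}

Item 3 follows from the next proposition, applied with $S$ optimal. The proposition plays the role of the switching identities of \cite{CW,BCGH}, but involves no time reversal.

\begin{proposition}\label{prop:verify}
Let $T$ and $S$ be solutions of (SEP) with $\phi^T\le\phi^S$. If $T$ is of Root type for some barrier function $r$, then $\phi^T_t\le\phi^S_t$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Fix $t>0$ and a bounded Borel function $f\ge0$. For $0\le s\le t$ define
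\[
k_s(x)=\E^x\big[f(X_{t-s});\ r(X_u)>s+u\text{ for all }u\in[0,t-s]\big].
\]
This function is universally measurable in $(s,x)$, and it vanishes if $r(x)\le s$. For $b>0$ let $\Lambda_b$ be the event that $r(X_{b+u})>u$ for all $u\in[0,t]$. The Markov property at $b$ and at $S$ gives
\begin{align*}
\E[k_0(X_b);\,b<S]&=\E[f(X_{b+t});\,\Lambda_b,\ b<S]\\
&\le\E[f(X_{b+t});\,b+t<S]+\E[k_{S-b}(X_S);\,b<S\le b+t].
\end{align*}
The inequality comes from dropping the constraints in $\Lambda_b$ at the times $b+u<S$. With $T$ in place of $S$ these constraints hold automatically, since $r(X_{b+u})\ge b+u>u$ for $b+u<T$. So there is equality for $T$. Integrating over $b>0$ gives
\[
\phi^S(k_0)\le\phi^S_t(f)+\E\int_0^{t\wedge S}k_s(X_S)\dd s\le\phi^S_t(f)+\int_0^t\nu(k_s)\dd s .
\]
For $T$ the second inequality is also an equality, because $k_s(X_T)=0$ for $s\ge T$ by \eqref{eq:type}. The last integral is finite and $\phi^T(k_0)\le\phi^S(k_0)$, so $\phi^T_t(f)\le\phi^S_t(f)$.
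\end{proof}

\begin{lemma}\label{lem:type}
Let $T$ be a barrier time. There is a $\sigma$-compact set $\Gamma\subset[0,\infty)\times E$ such that, almost surely,
\begin{enumerate}[(i)]
\item $(T,X_T)\in\Gamma$ on $\{T<\zeta\}$;
\item if $u<T$ and $(a,X_u)\in\Gamma$, then $a>u$.
\end{enumerate}
In particular, $T$ is of Root type for $r(x)=\inf\{a:(a,x)\in\Gamma\}$.
\end{lemma}

\begin{proof}
Let $R$ be the barrier. If $(t,x)$ is regular for $R$ for the space-time process, then so is $(s,x)$ for every $s>t$. So $R\cup R^r$ is a barrier. By (F2), it is a.s.\ not visited before $T$, and it contains $(T,X_T)$ on $\{T<\zeta\}$. Take for $\Gamma$ a $\sigma$-compact subset of $R\cup R^r$ that carries the law of $(T,X_T)$ on $\{T<\zeta\}$. The sets $\{r<a\}$ are then $\sigma$-compact, so $r$ is Borel.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adm}]
1. Every solution satisfies $\phi^S+\nu U=\mu U$ by the strong Markov property. Conversely, if $\nu U\le\mu U$, then $\phi=\mu U-\nu U$ solves \eqref{eq:poisson}. In Lemma~\ref{lem:scheme}(iii) we then have $\psi\le\psi P_h\le\mu UP_h$. The right side decreases to $0$ as $h\to\infty$ on sets of finite $\mu U$-measure. So $\psi=0$ and $\mu P_T=\nu$.

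2. Necessity follows from \eqref{eq:balance}. Conversely, let $\phi$ be a $\sigma$-finite solution, and take $T$ from Lemma~\ref{lem:scheme}. Choose $f>0$ with $\phi(f)<\infty$. Then $\int_0^Tf(X_u)\dd u<\infty$ a.s., so $T<\zeta$ a.s. Thus $\mu P_T\le\nu$ are both probability measures, and they are equal.

3. The barrier time $T$ is of Root type for some $r$, and $T<\zeta$ a.s. Let $D_n$ be the entrance time of $\{r<n\}$, and put $E_n=\{x:\P^x(D_n\le n)>1/n\}$. Fix $u$. On $\{u<T\}$ we have $D_n\circ\theta_u\le n$ for all large $n$, because $r(X_T)\le T<\infty$. Hence $\P^{X_u}(D_n\le n)\uparrow1$ a.s.\ on $\{u<T\}$, and $\bigcup_nE_n$ carries $\phi^T$. If $u\ge n$ and $D_n\circ\theta_u\le n$, then $T\le u+n$ by \eqref{eq:type}. The Markov property therefore gives
\[
\phi^T(E_n)\le n+n\int_n^\infty\P(u<T\le u+n)\dd u\le n+n^2 .\qedhere
\]
\end{proof}

\subsection{Removing the randomisation}

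The property that we need is
\begin{equation}\label{eq:star}
T_r^+=T_r^-\quad\P\text{-a.s., for every barrier function }r .
\end{equation}
As in \cite{Chacon,GOZ}, we shift the barrier in time. In \cite{GOZ} the effect of the shift is controlled by continuity of the semigroup. We use instead the argument behind Doob's theorem on decreasing limits of excessive functions. Given $r$ and $a\ge0$, put
\[
\tau^+_a=\inf\{u>0:r(X_u)\le a+u\},\qquad\tau^-_a=\inf\{u>0:r(X_u)<a+u\}.
\]

\begin{lemma}\label{lem:shift}
There are nearly Borel sets $N_a$, $a\ge0$, with the following properties.
\begin{enumerate}[(i)]
\item If $x\notin N_a$, then $\tau^+_a=\tau^-_a$ $\P^x$-a.s.
\item Each $N_a$ is semipolar.
\item There are countably many nearly Borel functions $\rho_c:E\to[0,\infty]$ such that $N_a\subset\bigcup_c\{\rho_c=a\}$ for all $a\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_a(x)=\E^xe^{-\tau^-_a}$. This is non-decreasing in $a$. As a function of $(a,x)$ it is the Laplace transform of the hitting time of $\{t>r(x)\}$, so it is $1$-excessive for the space-time process. For fixed $a$ it is also $1$-excessive for $X$, because
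\[
h+\tau^-_a\circ\theta_h=\inf\{u>h:r(X_u)<a+u-h\}\ \downarrow\ \tau_a^-\qquad\text{as }h\downarrow0 .
\]
Put $g_{a+}=\lim_{b\downarrow a}g_b$ and $N_a=\{g_a<g_{a+}\}$. Since $\tau_b^-\le\tau^+_a\le\tau^-_a$ for $b>a$, we obtain (i).

The set $N_a$ is the union over rational $c$ of the nearly Borel sets $N_{a,c}=\{g_a<c<g_{a+}\}$. Let $x\in N_{a,c}$. By (F1) for the space-time process, $\P^x$-a.s.\ we have
\[
g_{a+}(X_u)\le g_{a+u}(X_u)<c\qquad\text{for all small }u>0 .
\]
So no point of $N_{a,c}$ is regular for $N_{a,c}$, and (F2) gives (ii). Finally, $\rho_c(x):=\inf\{q\in\Q,\ q>0:g_q(x)>c\}$ equals $a$ on $N_{a,c}$. This gives (iii).
\end{proof}

\begin{lemma}\label{lem:star}
Property \eqref{eq:star} is equivalent to condition (a) of Theorem~\ref{thm:clock}. It also holds if there is no clock, or if $\mu$ charges no semipolar set.
\end{lemma}

\begin{proof}
If $\mu$ charges no semipolar set, apply Lemma~\ref{lem:shift} with $a=0$.

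Next, $t+\tau^\pm_t\circ\theta_t\downarrow T^\pm_r$ as $t\downarrow0$. So \eqref{eq:star} holds as soon as $\P(X_t\in N_t)=0$ for a sequence $t\downarrow0$. Under condition (a), this is true for all $t>0$ by Lemma~\ref{lem:shift}(ii). If there is no clock, it is true for a.e.\ $t$ by Lemma~\ref{lem:shift}(iii), since each $\rho_c$ agrees $\mu U^1$-a.e.\ with a Borel function.

Finally, suppose that $\mu P_t$ charges a semipolar set for some $t>0$. Then it charges a thin Borel set $A$. Let $r=t$ on $A$ and $r=\infty$ elsewhere. On $\{X_t\in A\}$ we have $T^+_r=t<t+T_A\circ\theta_t=T_r^-$ a.s. So \eqref{eq:star} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clock}, except for the implication (c)$\Rightarrow$(b)]
We show that \eqref{eq:star} implies (c) and the second part of the theorem. By Lemma~\ref{lem:star}, this gives (b)$\Rightarrow$(a)$\Rightarrow$(c).

Let $T$ be optimal. It is of Root type for $r$, so \eqref{eq:star} gives $T=T^\pm_r\wedge\zeta$ on $\{T>0\}$. Let $F=\{r=0\}$. On $\{T=0\}$ we have $X_0\in F$. On $\{X_0\in F^r\}$ we have $T\le T^-_r=0$. Consequently,
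\begin{equation}\label{eq:zero}
\nu_0\text{ is carried by }F,\qquad(\mu-\nu_0)(F^r)=0 .
\end{equation}
The set $F\setminus F^r$ is semipolar, and $\nu_0\le\mu\wedge\nu$. So if $\mu\wedge\nu$ charges no semipolar set, then $X_0\in F^r$ and $T^\pm_r=0$ a.s.\ on $\{T=0\}$. This proves item 1, and with it (c).

For bounded continuous $f$ we have $t^{-1}\Phi^T_t(f)\to\E[f(X_0);T>0]$ as $t\downarrow0$. This identifies $\nu_0$ and shows that it is the same for all optimal solutions. If some optimal $T$ is non-randomised, Blumenthal's zero-one law gives $\{T=0\}=\{X_0\in C\}$ a.s.\ for a Borel set $C$. Then $\nu_0=\mu|_C$ is singular to $\mu-\nu_0$. Conversely, suppose that these two measures are singular. Then $\nu_0=\mu|_C$ for a Borel set $C\subset F$, and $\{T=0\}=\{X_0\in C\}$ a.s. Hence $T$ is the barrier time of $\{t>r(x)\}\cup(\{0\}\times C)$. This proves item 2.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hunt}]
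Clearly (c) implies (a). For any solution $S$ and any polar Borel set $N$ we have $\nu(N)=\P(X_0\in N,S=0)$. So (a) implies (b), with $\{S=0\}=\{X_0\in C\}$.

Assume (b). The measures $\mu P_t$, $t>0$, charge no polar set, so Theorem~\ref{thm:clock}(a) holds. By \eqref{eq:zero} and Hunt's hypothesis, $\nu_0\wedge(\mu-\nu_0)$ is carried by a polar Borel set $N\subset F\setminus F^r$. On this set, $\nu_0|_N=\nu|_N=\mu|_{N\cap C}$. So $\nu_0\wedge(\mu-\nu_0)=0$, and item 2 of Theorem~\ref{thm:clock} gives (c).
\end{proof}

\subsection{Necessity of the conditions}

The law $\lambda\mu U^\lambda$ of $X$ at an independent exponential time of rate $\lambda$ is admissible, with occupation measure $\mu U^\lambda$. By (F3) it charges no semipolar set. So the next proposition proves (c)$\Rightarrow$(b) in Theorem~\ref{thm:clock}.

\begin{proposition}\label{prop:necessity}
Suppose that there is a clock. Then for all sufficiently large $\lambda$, no barrier time is an optimal solution for $\nu=\lambda\mu U^\lambda$.
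\end{proposition}

\begin{proof}
We show that a barrier would have to stop, very early, a fixed proportion of the paths on which the clock is correct, and that it would stop them on a set of small $\nu$-measure.

Let $\rho$ be a clock and let $\mathbf e$ be an independent exponential variable of rate $1$. Put $W=\rho(X_{\mathbf e})-\mathbf e$ and
\[
v(a,x)=\P^x(W=a)=\E^x\int_0^\infty e^{-u}\ind_{\{\rho(X_u)=a+u\}}\dd u,\qquad a\ge0 .
\]
The function $v$ is Borel, and it is $1$-excessive for the space-time process. Since $\rho$ is a clock, there is $\kappa>0$ with $c:=\mu\{x:v(0,x)>\kappa\}>0$. By (F1), the events
\[
\Omega_\delta=\{v(u,X_u)>\kappa\text{ for all }u\in[0,\delta)\}
\]
satisfy $\P(\Omega_\delta)\to c$ as $\delta\downarrow0$.

Let $\lambda=2/(c\delta)$, and suppose that a barrier time $T$ is optimal for $\nu=\lambda\mu U^\lambda$. Then $\phi^T\le\mu U^\lambda$, so $\E T\le1/\lambda$ and $\P(T\ge\delta)\le c/2$. Both $\phi^T$ and $\mu U^\lambda$ solve \eqref{eq:poisson}. Hence $\psi:=\mu U^\lambda-\phi^T$ is an invariant measure, of mass at most $1/\lambda$. Take $\Gamma$ from Lemma~\ref{lem:type}, and define the analytic set
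\[
C=\{x:\ (a,x)\in\Gamma\text{ and }v(a,x)>\kappa\text{ for some }a\in[0,\delta)\}.
\]
On $\Omega_\delta\cap\{T<\delta\}$ we have $T<\zeta$ and $X_T\in C$. Therefore
\begin{equation}\label{eq:contra}
\P(\Omega_\delta)\le\frac c2+\nu(C)=\frac c2+\lambda\phi^T(C)+\lambda\psi(C).
\end{equation}

Suppose that $u<T$ and $X_u\in C$. By Lemma~\ref{lem:type}(ii), the corresponding $a$ lies in $(u,\delta)$. So $u<\delta$ and $\P^{X_u}(u<W<\delta)>\kappa$. By the Markov property, for $u<\delta$,
\begin{align*}
\E\big[\P^{X_u}(u<W<\delta)\big]&=e^u\int_u^\infty e^{-t}\,\P\big(0<\rho(X_t)-t<\delta-u\big)\dd t\\
&\le e^\delta\,\P(0<W<\delta).
\end{align*}
Integrating over $u\in(0,\delta)$ gives
\[
\lambda\phi^T(C)\le\frac{2e^\delta}{c\kappa}\,\P(0<W<\delta).
\]
Next, $\P^x(0\le W<\delta)>\kappa$ for $x\in C$. Since $\psi$ is invariant,
\[
\kappa\,\psi(C)\le\int\psi(\mathrm dy)\int_0^\infty e^{-s}\ind_{\{0\le\rho(y)-s<\delta\}}\dd s\le\frac\delta\lambda .
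\]
So the last two terms of \eqref{eq:contra} are bounded by quantities that do not depend on $T$ and tend to $0$ with $\delta$. As $\P(\Omega_\delta)\to c$, inequality \eqref{eq:contra} fails for all small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:initial}]
Assume (a). By Lemma~\ref{lem:star}, condition (a) of Theorem~\ref{thm:clock} holds. Item 1 of that theorem applies to every admissible $\nu$, which gives (b). Clearly (b) implies (c).

Now suppose that $\mu(A)>0$ for a thin Borel set $A$. Toss a fair coin. Let $S=0$ if $X_0\in A$ and the coin shows heads, and let $S=\delta\wedge\zeta$ otherwise. Then $\nu:=\mu P_S$ is admissible, and
\[
\nu|_A=\tfrac12\mu|_A+\gamma,\qquad\gamma(E)\le\P(T_A\le\delta).
\]
Let $T$ be a non-randomised solution with $\E T\le\delta$. This bound holds if $T$ is optimal, and it holds for every solution if $\mu U$ is $\sigma$-finite. Writing $\{T=0\}=\{X_0\in C\}$, we have
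\[
\nu|_A=\mu|_{A\cap C}+\gamma',\qquad\gamma'(E)\le\P(T_A\le T)\le\P(T_A\le\sqrt\delta)+\sqrt\delta .
\]
The total variation norm of $\mu|_{A\cap C}-\frac12\mu|_A$ is $\frac12\mu(A)$. Hence
\[
\tfrac12\mu(A)\le\P(T_A\le\delta)+\P(T_A\le\sqrt\delta)+\sqrt\delta .
\]
Since $T_A>0$ a.s., this is false for small $\delta$. So (c) fails.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Dominated marginals}\label{sec:ac}

Suppose that $\mu P_t\ll\xi$ for a.e.\ $t$, where $\xi$ is any $\sigma$-finite measure. For a Borel function $\rho$, only countably many level sets $\{\rho=t\}$ have positive $\xi$-measure. So there is no clock, and Theorem~\ref{thm:clock} applies.

This covers the setting of \cite{GOZ}, and Markov chains on countable spaces whether or not they are transient. It also covers every diffusion with transition densities. The conditions that \cite{GOZ} imposes on the adjoint of a hypo-elliptic generator are not needed.

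\subsection{Planar Brownian motion}

Let $X$ be Brownian motion in $\R^2$, without killing. Let $\mu$ and $\nu$ be probability measures with compact support, and define almost everywhere
\[
L(x)=\frac1\pi\int\log|x-y|\,(\nu-\mu)(\mathrm dy).
\]

\begin{proposition}
A barrier time solves (SEP) if and only if $L$ is essentially bounded below and \eqref{eq:falkner} holds. In that case there is an optimal barrier time, and $\phi$ has Lebesgue density $L-\operatorname{ess\,inf}L$.
\end{proposition}

\begin{proof}
Hunt's hypothesis holds for $X$. By Corollary~\ref{cor:hunt} and items 2 and 3 of Proposition~\ref{prop:adm}, it suffices to show that the $\sigma$-finite solutions of \eqref{eq:poisson} are exactly the measures $(L+c)\dd x$ with $c$ constant and $L+c\ge0$ a.e.

The function $\pi^{-1}\log|x|$ is a fundamental solution of half the Laplacian. So $P_hL-L$ is the density of $(\nu-\mu)U_h$, and these measures are solutions. Conversely, a $\sigma$-finite solution is at most $\mu U_h+\phi P_h$, so it has a density $\varphi$, finite a.e. The function $H=\varphi-L$ satisfies $P_hH=H$ a.e.\ for all $h$. Since $L$ is locally integrable and vanishes at infinity, $P_1L$ is bounded. Hence $H=P_1H\ge-P_1L$ is bounded below. Excessive functions of planar Brownian motion are constant, so $H$ is a.e.\ constant.
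\end{proof}

For instance, if $\mu=\delta_0$, then every bounded probability density with compact support is embedded by a Root barrier.

\subsection{L\'evy processes}

For any L\'evy process in $\R^d$, semipolar sets are Lebesgue null. This follows from (F3) and the invariance of Lebesgue measure. By Theorem~\ref{thm:initial}, if $\mu$ is absolutely continuous, then every admissible target is embedded by a Root barrier, whatever the characteristics of the process.

For $\mu=\delta_0$ the answer depends on the process. Let $N^1,N^2,\dots$ be independent Poisson processes of rate $1$, and put
\[
Y_t=\sum_{n\ge1}2^{-n^2}N^n_t,\qquad X_t=t+Y_t .
\]
Both processes are transient, and their laws at positive times have no atoms, since the L\'evy measure is infinite.

\emph{The process $Y$ has a clock.} Let $d_n(y)=\lfloor2^{n^2}y\rfloor\bmod2^{2n-1}$. For fixed $t$, almost surely $N^n_t\le n$ for all large $n$. Hence $d_n(Y_t)=N^n_t$ for all large $n$. By the law of large numbers, $\rho=\limsup_nn^{-1}(d_1+\dots+d_n)$ satisfies $\rho(Y_t)=t$ a.s. So for large $\lambda$, no barrier time embeds the law of $Y$ at an independent exponential time of rate $\lambda$.

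\emph{The process $X$ has no clock.} Let $\tau_x=\inf\{t:X_t\ge x\}$. Since $X$ has unit drift and otherwise moves by jumps, for every Borel $\rho$ we have
\[
\E\int_0^\infty\ind_{\{\rho(X_t)=t\}}\dd t=\int_0^\infty\P\big(X_{\tau_x}=x,\ \tau_x=\rho(x)\big)\dd x\le\int_0^\infty\P(X_{\rho(x)}=x)\dd x=0 .
\]
So every $\nu$ with $\nu U\le\delta_0U$ and $\nu\{0\}=0$ is embedded in $X$ by a Root barrier.

Neither \cite{GOZ} nor \cite{FF} applies to $X$. Points are thin but not polar, so Hunt's hypothesis fails. The law of $Y_t$ is carried by the Lebesgue null set on which $d_n\le n$ for all large $n$. By Fubini's theorem, no $\sigma$-finite measure dominates all translates of this law, so assumption (ii) fails as well.

\section{Generalised Root embeddings}\label{sec:general}

Following \cite[Section 6]{GOZ}, one may replace time by $A_t=\int_0^ta(X_s)\dd s$. Here $a:E\to(0,\infty)$ is Borel, and we assume that $A_t<\infty$ for $t<\zeta$, a.s.\ from every starting point. In \cite{GOZ} the time-changed semigroup must be assumed absolutely continuous, and an example there shows that this can fail. The hypotheses below do not involve $a$.

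\begin{corollary}
Let $\nu$ be admissible. Suppose either that $\mu$ charges no semipolar set, or that Hunt's hypothesis and \eqref{eq:falkner} hold. Then there is a Root barrier $R$ such that
\[
T=\inf\{t\ge0:(A_t,X_t)\in R\}\wedge\zeta
\]
solves (SEP). Among all randomised solutions $S$, it minimises $\E F(A_S)$ for every convex non-decreasing $F\ge0$.
\end{corollary}

\begin{proof}
Let $\tilde X$ be $X$ time-changed by the inverse of $A$. It is a Borel right process \cite{Sharpe}. Its paths are continuous, strictly increasing reparametrisations of those of $X$. So the two processes have the same polar sets and the same semipolar sets. The map $S\mapsto A_S$ is a bijection between their randomised stopping times. It preserves stopped laws and multiplies occupation measures by $a$, so $\nu$ is admissible for $\tilde X$. Apply Theorem~\ref{thm:initial} or Corollary~\ref{cor:hunt} to $\tilde X$, and undo the time change.
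\end{proof}

\end{document}
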